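\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfi}{\mathbf{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp resolution and stability for inverse scattering]{Sharp resolution and optimal stability for inverse scattering at a fixed frequency}
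\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the resolution limit of inverse potential scattering at a fixed frequency $\kappa$. For the linearized problem in the unit ball of $\mR^n$, we prove that the $j$th singular value equals $\exp(-\kappa\Phi(j/\kappa^n))$ up to powers of $\kappa+j$, for all $j$ and $\kappa$, where $\Phi$ is an explicit function. The stable region contains asymptotically $\kappa^n/\Gamma(\frac n2+1)^2$ features, and we obtain the exact decay rates in the plunge and unstable regions. This sharpens a theorem of Kow, Salo and Zou. We also find the optimal modulus of continuity under Sobolev bounds, up to constants independent of $\kappa$, and show that it is the same for the linearized and the nonlinear problem. The proofs use Slepian's commuting differential operator, uniform tunnelling and zero counting estimates, and quantitative approximation of complex geometrical optics solutions.
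\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Inverse scattering at a fixed frequency is severely ill-posed. Under bounds on finitely many derivatives of the unknown, one cannot do better than logarithmic stability \cite{Man01,Isaev13,KRS21}. The situation improves as the frequency $\kappa$ grows, and since \cite{HI04,Isakov11} this effect has been studied under the name of \emph{increasing stability}.

Kow, Salo and Zou \cite{KSZ} measured the improvement by the number of features that can be recovered stably, and called it \emph{increasing resolution}. For the linearized scattering problem they found a \emph{stable region} $j\lesssim\kappa^n$, in which the singular values $\sigma_j$ are bounded from below, and an \emph{unstable region} $j\gtrsim\kappa^n$, in which they obey a decaying upper bound. Their work leaves open where the first region ends, how the transition takes place, and what the true decay rate is.

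In this article we answer these three questions with one formula, valid for all $j$ and $\kappa$. We then determine the best possible conditional stability estimate, first for the linearized problem and then for the nonlinear one.

Throughout, $n\ge2$ and $\kappa\ge1$. The constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$, depend only on $n$, on the Sobolev index and on the a priori bound, unless stated otherwise. The symbol $\sim$ means that both $\lesssim$ and $\gtrsim$ hold.

\subsection{Linearized inverse scattering}

Let $P_\kappa f(x)=\int_{\mS^{n-1}}e^{\bfi\kappa\omega\cdot x}f(\omega)\,\rmd S(\omega)$ be the Herglotz wave with density $f$. With the normalization of \cite{KSZ}, the linearization of the scattering matrix at the zero potential is given by
\[
(F_\kappa(h)f,g)_{L^2(\mS^{n-1})}=\kappa^{\frac{n-1}2}\int h\,P_\kappa f\,\ol{P_\kappa g}\,\rmd x .
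\]
Let $H^s_{\ol B_1}$ consist of the elements of $H^s(\mR^n)$ supported in the closed unit ball. For each $s\in\mR$ we obtain a compact injective map into the Hilbert--Schmidt operators,
\begin{equation}\label{eq:F}
F_\kappa:H^s_{\ol B_1}\to\HS(L^2(\mS^{n-1})).
\end{equation}
For $s=-1/2$, \cite[Theorem 1.3]{KSZ} gives $\sigma_j(F_\kappa)\gtrsim1$ when $j\le c\kappa^n$, and
\begin{equation}\label{eq:KSZ}
\sigma_j(F_\kappa)\lesssim\kappa^{\alpha(n)}j^{\frac1{2n}}\exp\big(-c\kappa^{-\frac12}j^{\frac1{2n}}\big)\quad\text{when }j\ge C\kappa^n,
\end{equation}
with $\alpha(2)=1/2$ and $\alpha(n)=0$ otherwise. The authors suspected that \eqref{eq:KSZ} could be improved \cite[Remark 1.4]{KSZ}.

To state our result, write $\abs{x\wedge\xi}^2=\abs x^2\abs\xi^2-(x\cdot\xi)^2$ and define on $B_1\times\mR^n$ the function
\begin{equation}\label{eq:a}
a(x,\xi)=\int_1^\infty\Big(\frac{(1-\abs x^2)(\abs\xi^2-4)}{r^2-1}+\frac{\abs{x\wedge\xi}^2}{r^2}-4\Big)_+^{1/2}\rmd r .
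\end{equation}
It vanishes exactly when $\abs\xi\le2$. For $y\ge0$ let
\[
V(y)=(2\pi)^{-n}\abs{\{(x,\xi)\in B_1\times\mR^n:a(x,\xi)\le y\}} .
\]
We will see that $V$ is an increasing homeomorphism of $[0,\infty)$ onto $[v_n,\infty)$, where $v_n=\Gamma(\frac n2+1)^{-2}$. The \emph{rate function} $\Phi$ is defined to be $0$ on $[0,v_n]$ and $V^{-1}$ on $[v_n,\infty)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $s\in\mR$. There is $C=C(n,s)$ such that the singular values of \eqref{eq:F} satisfy
\[
(\kappa+j)^{-C}e^{-\kappa\Phi(j/\kappa^n)}\le\sigma_j(F_\kappa)\le(\kappa+j)^{C}e^{-\kappa\Phi(j/\kappa^n)}
\]
for all $j\ge1$ and $\kappa\ge1$.
\end{theorem}

The exponential factor starts to act at the index
\[
N_\kappa=\frac{\kappa^n}{\Gamma(\frac n2+1)^2}.
\]
The next theorem describes the stable, plunge and unstable regions separately. The notation $X\ll Y$ means that $X/Y\to0$ as $\kappa\to\infty$.

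\begin{theorem}\label{thm:regions}
Let $n\ge2$ and $s=-1/2$. If $j\le N_\kappa-C\kappa^{n-1}\log(2\kappa)$, then
\begin{subequations}
\begin{equation}\label{eq:stable}
\sigma_j(F_\kappa)\gtrsim(1-j/N_\kappa)^{(n-3)_+/4}.
\end{equation}
If $\kappa^{n-1}\log^2\kappa\ll j-N_\kappa\ll\kappa^n$, then
\begin{equation}\label{eq:plunge}
\log\frac1{\sigma_j(F_\kappa)}=(1+o(1))\,\frac{\pi^2(n-1)!}{2^n}\,\frac{j-N_\kappa}{\kappa^{n-1}\log\frac{N_\kappa}{j-N_\kappa}} .
\end{equation}
For all $j\ge N_\kappa$ one has
\begin{equation}\label{eq:unstable}
\log\frac1{\sigma_j(F_\kappa)}=(n!\,j)^{1/n}\Big(\log\frac{j^{1/n}}\kappa+O(1)\Big).
\end{equation}
\end{subequations}
\end{theorem}

For fixed $\epsilon>0$, the two theorems give $\sigma_j\ge c_\epsilon$ when $j\le(1-\epsilon)N_\kappa$, and $\sigma_j\le C_\epsilon\exp(-c_\epsilon j^{1/n}\log(j/N_\kappa))$ when $j\ge(1+\epsilon)N_\kappa$. For instance, at $j\approx 2N_\kappa$ the singular values are exponentially small in $\kappa$, whereas the right hand side of \eqref{eq:KSZ} grows with $\kappa$.

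\begin{remark}
Let $s=-1/2$. For $n\ge3$, formula \eqref{eq:HS} below gives $\sigma_1(F_\kappa)\lesssim1$. For $n=2$, inserting $h=e^{2\bfi\kappa x_1}\chi(x)$ with a fixed bump function $\chi$ gives $\sigma_1(F_\kappa)\gtrsim\kappa^{1/4}$. In the plane, the statement $\sigma_j\sim1$ in \cite[Theorem 1.3]{KSZ} should therefore be read as a lower bound.
\end{remark}

The closest earlier results concern the truncated Fourier transform. On an interval, Bonami and Karoui \cite{BK17} found the singular values up to powers of the index, following \cite{Wid64,LW80}. Theorem \ref{thm:T} below is a counterpart of their result for balls. In higher dimensions, Sobolev \cite{Sob13} proved two-term asymptotics for the number of singular values above a fixed level. For general domains, Kulikov and Dam Larsen \cite{KDL26} bound the number of singular values in $(e^{-L},\frac12)$ by $C\kappa^{n-1}L\log^2(C\kappa/L)$ when $1\le L\lesssim\kappa$, and they expect the square to be superfluous. They also find the order of this number when $L\ge C\kappa$, which corresponds to \eqref{eq:unstable} for $j\ge C\kappa^n$ with unspecified constant factors in the exponent. Plunge bounds for balls are given in \cite{Azi26}, and estimates for a fixed angular mode in \cite{BoK17}. To our knowledge the rate function for balls had not been identified. It shows in particular that for $\log\kappa\ll L\ll\kappa$ the number of singular values above $e^{-L}$ exceeds $N_\kappa$ by $(1+o(1))\frac{2^n}{\pi^2(n-1)!}\kappa^{n-1}L\log(\kappa/L)$.

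We turn to stability. For $s>0$ and $0<t\le1$ put
\begin{equation}\label{eq:omega}
\omega_\kappa(t)=t^{\frac{2s}{2s+1}}+\Theta_\kappa(t)^{-s},\qquad
\Theta_\kappa(t)=\kappa+\frac{\log(1/t)}{\log(e+\kappa^{-1}\log(1/t))}.
\end{equation}

\begin{theorem}\label{thm:linear}
Let $n\ge2$ and $s>0$. For all $\kappa\ge1$ and $0<t\le1$,
\[
\sup\big\{\norm h_{L^2}:h\in H^s_{\ol B_1},\ \norm h_{H^s}\le1,\ \norm{F_\kappa(h)}_\HS\le t\big\}\sim\omega_\kappa(t).
\]
\end{theorem}

For $s=1$, \cite[Theorem 1.5]{KSZ} gave the lower bound $\max\{t,\kappa^{-1}(\log\kappa+\log(1/t))^{-2}\}$. Theorem \ref{thm:linear} improves both terms and supplies the matching upper bound.

\subsection{Nonlinear inverse scattering}

Fix $s>n/2$ and $E>0$, and let $\cQ$ be the set of real valued $q\in H^s_{\ol B_1}$ with $\norm q_{H^s}\le E$. For $q\in\cQ$, let $u_q(\cdot,\omega)$ be the solution of $(\Delta+\kappa^2+q)u=0$ in $\mR^n$ for which $u-e^{\bfi\kappa\omega\cdot x}$ is outgoing. Let $\cF_\kappa(q)$ be the operator on $L^2(\mS^{n-1})$ with kernel
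\[
\kappa^{\frac{n-1}2}\int e^{-\bfi\kappa\theta\cdot x}q(x)u_q(x,\omega)\,\rmd x .
\]
This is the far-field operator, normalized so that its derivative at $q=0$ is $F_\kappa$.

\begin{theorem}\label{thm:nonlinear}
Let $s>n/2$ and $E>0$. Suppose that $n\ge3$ and $\kappa\ge1$, or that $n=2$ and $\kappa\ge\kappa_0(s,E)$. For all $0<t\le1$,
\[
\sup\big\{\norm{q_1-q_2}_{L^2}:q_1,q_2\in\cQ,\ \norm{\cF_\kappa(q_1)-\cF_\kappa(q_2)}_\HS\le t\big\}\sim\omega_\kappa(t).
\]
\end{theorem}

The potentials need not be small. For fixed $\kappa$ and $t\to0$, the optimal modulus is $(\log\log(1/t)/\log(1/t))^s$. Logarithmic stability for this problem goes back to Stefanov \cite{Ste90}, and the exponent was improved in \cite{HH01,IN13}; see also \cite{HW15}. An iterated logarithm appears already in upper bounds of Ramm \cite{Ram02}. The instability result of Isaev \cite{Isaev13} shows that such estimates are optimal up to the value of the exponent. Stable recovery of low Fourier modes at large frequency is studied in \cite{ABDG13} and, for boundary measurements, in \cite{LST26}. We are not aware of earlier upper and lower bounds that match, even for fixed $\kappa$.

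\subsection{Methods}

The kernel of $F_\kappa(h)$ is $\kappa^{\frac{n-1}2}\hat h(\kappa(\theta-\omega))$, where $\hat h(\xi)=\int e^{-\bfi x\cdot\xi}h\,\rmd x$. By \cite[Lemma 3.5]{KSZ}, every continuous function $H$ satisfies
\begin{equation}\label{eq:coarea}
\kappa^{n-1}\iint H(\kappa(\theta-\omega))\,\rmd S(\theta)\,\rmd S(\omega)=\int_{B_{2\kappa}}Hw_\kappa\,\rmd\xi,
\end{equation}
with $w_\kappa(\xi)=c_n\abs\xi^{-1}(4-\kappa^{-2}\abs\xi^2)^{\frac{n-3}2}$. In particular
\begin{equation}\label{eq:HS}
\norm{F_\kappa(h)}_\HS^2=\int_{B_{2\kappa}}\abs{\hat h}^2w_\kappa\,\rmd\xi .
\end{equation}
We remove the weight and the Sobolev index by polynomial approximation. What remains is the truncated Fourier transform, whose singular functions solve an ordinary differential equation found by Slepian \cite{Sle64}. As in the one-dimensional works \cite{Wid64,BK17}, we study this equation by WKB methods. A singular value is governed by tunnelling through a barrier outside the unit ball, and \eqref{eq:a} is the action of that barrier. Its index is governed by a Bohr--Sommerfeld rule inside the ball. The main task is to prove both statements uniformly in the angular momentum, also when turning points run into singular points of the equation. The bound \eqref{eq:stable} uses Landau's trace argument \cite{Lan67}.

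The upper bounds in Theorems \ref{thm:linear} and \ref{thm:nonlinear} follow the scheme of \cite{SU87,Ale88}. We construct complex geometrical optics solutions from H\"ormander's fundamental solution, as in \cite{Isakov11}, and truncate expansions in spherical harmonics, as in \cite{Ste90,HH01}. The sharp exponent is reached by estimating the remainder as an operator on $L^2$ (compare \cite{AS19}) and by tracking the cost of the truncation in $\kappa$. The lower bounds use angularly oscillating potentials, as in \cite{Man01}. We compare a real potential with a rotated copy of itself, and the symmetry cancels the low modes of the full nonlinear data.

\subsection{Organization}

Section \ref{sec:rate} studies the rate function, and Section \ref{sec:T} treats the truncated Fourier transform. Theorems \ref{thm:main} and \ref{thm:regions} are proved in Section \ref{sec:F}, and Theorems \ref{thm:linear} and \ref{thm:nonlinear} in Section \ref{sec:stability}.

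\section{The rate function}\label{sec:rate}

For $b>0$, $\nu\ge0$ and $\beta\in\mR$ define
\begin{gather*}
W(r)=\frac\beta{r^2-1}+\frac{\nu^2}{r^2}-b^2,\\
A(\beta,\nu)=\int_1^\infty W_+^{1/2}\,\rmd r,\qquad I(\beta,\nu)=\int_0^1(-W)_+^{1/2}\,\rmd r .
\end{gather*}
Both $A$ and $I$ are nondecreasing in $\beta$. As functions of $\nu$, $A$ is nondecreasing and $I$ is nonincreasing. Both are multiplied by $\lambda$ when $(b,\nu,\beta)$ is replaced by $(\lambda b,\lambda\nu,\lambda^2\beta)$.

If $\beta\ge0$ and $z=r^2$, then
\begin{equation}\label{eq:roots}
W=\frac{b^2(z_+-z)(z-z_-)}{z(z-1)},\qquad 0\le z_-\le1\le z_+,\qquad b^2z_+z_-=\nu^2,
\end{equation}
and therefore
\begin{equation}\label{eq:AI}
A=\frac b2\int_1^{z_+}\frac{\sqrt{(z_+-z)(z-z_-)}}{z\sqrt{z-1}}\,\rmd z,\qquad
I=\frac b2\int_{z_-}^1\frac{\sqrt{(z_+-z)(z-z_-)}}{z\sqrt{1-z}}\,\rmd z .
\end{equation}
Write $r_+=\sqrt{z_+}$ and $G(\rho)=\rho\arcosh\rho-\sqrt{\rho^2-1}$, so that $G(1)=0$ and $G'=\arcosh$. From $z-1\le z-z_-\le z$ we get
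\begin{equation}\label{eq:Abounds}
bG(r_+)\le A\le br_+\arcosh r_+\le bG(r_+)+br_+ .
\end{equation}

On $\beta\ge0$ the function $A$ is continuous and increases strictly to infinity. Its value at $\beta=0$ is $0$ for $\nu\le b$ and $bG(\nu/b)$ for $\nu\ge b$. Given $L\ge0$, define $\nu_L\ge b$ by $bG(\nu_L/b)=L$. For $\nu\le\nu_L$ there is then a unique $\beta(\nu,L)\ge0$ with $A(\beta(\nu,L),\nu)=L$. We set
\[
Z(\nu,L)=\pi^{-1}I(\beta(\nu,L),\nu)\quad\text{for }\nu\le\nu_L,\qquad Z(\nu,L)=0\quad\text{for }\nu>\nu_L .
\]
This function is nonincreasing in $\nu$, and it is continuous and nondecreasing in $L$. By \eqref{eq:AI} and \eqref{eq:Abounds} we have $Z\le br_+/2\le\nu_L/2$.

\begin{lemma}\label{lem:volume}
If $b=2\kappa$ and $L\ge0$, then
\[
\kappa^nV(L/\kappa)=\frac2{(n-2)!}\int_0^{\nu_L}\nu^{n-2}Z(\nu,L)\,\rmd\nu\sim\nu_L^n .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\kappa=1$ and $b=2$. Write $x=r\theta$ and $\xi=\rho\theta+\eta/r$, where $\theta\in\mS^{n-1}$, $\rho\in\mR$ and $\eta\perp\theta$. Then $\rmd x\,\rmd\xi=\rmd r\,\rmd\rho\,\rmd S(\theta)\,\rmd\eta$, and $a(x,\xi)=A(\beta,\nu)$ with
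\[
\nu=\abs\eta,\qquad\beta=(1-r^2)(\rho^2+\nu^2/r^2-4).
\]
If $\nu>\nu_L$, then $\beta>0$ and $a>L$. If $\nu\le\nu_L$, then $a\le L$ is equivalent to $\beta\le\beta(\nu,L)$, which describes a set of area $2\pi Z(\nu,L)$ in the $(r,\rho)$ plane. The identity now follows from $\abs{\mS^{n-1}}\abs{\mS^{n-2}}=2(2\pi)^{n-1}/(n-2)!$.

The upper bound holds because $Z\le\nu_L/2$. For $\beta=\beta(\nu,L)$, \eqref{eq:Abounds} reads $0\le G(\nu_L/2)-G(r_+)\le r_+$. Since $G'=\arcosh$, this gives
\begin{equation}\label{eq:rplus}
r_+\sim\nu_L,\qquad 2r_+=\nu_L+O(\nu_L/\log\nu_L).
\end{equation}
Hence $z_-=\nu^2/(4z_+)\le1/2$ when $\nu\le c\nu_L$. For these $\nu$, \eqref{eq:AI} and $z_+-z\ge z_+(1-z)$ yield $Z\gtrsim\nu_L$. This proves the lower bound.
\end{proof}

\begin{lemma}\label{lem:Phi}
The function $V$ is locally absolutely continuous on $[0,\infty)$, it satisfies $V(0)=v_n$, and
\begin{equation}\label{eq:Vprime}
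V'(y)\gtrsim V(y)/(1+y)\quad\text{for a.e. }y>0.
\end{equation}
Moreover,
\begin{align}
\Phi(v_n+\delta)&=(1+o(1))\frac{\pi^2(n-1)!}{2^n}\frac\delta{\log(1/\delta)}&&\text{as }\delta\to0^+,\label{eq:Phi0}\\
\Phi(\tau)&=(n!\,\tau)^{1/n}\big(\log\tau^{1/n}+O(1)\big)&&\text{for }\tau\ge v_n.\label{eq:Phiinf}
\end{align}
\end{lemma}

\begin{proof}
Take $b=2$ and $L=y$. We have $V(0)=(2\pi)^{-n}\abs{B_1}\abs{B_2}=v_n$. For $\beta>0$, the derivatives $\partial_\beta A$ and $\partial_\beta I$ are the integrals of $\frac18\abs{(z_+-z)(z-1)(z-z_-)}^{-1/2}$ over $(1,z_+)$ and $(z_-,1)$ respectively. In terms of the elliptic integral $K(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}\rmd\theta$,
\[
\partial_\beta A=\frac{K(m)}{4\sqrt{z_+-z_-}},\qquad\partial_\beta I=\frac{K(1-m)}{4\sqrt{z_+-z_-}},\qquad m=\frac{z_+-1}{z_+-z_-}.
\]
By Lemma \ref{lem:volume} and Tonelli's theorem, $V$ is locally absolutely continuous and
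\begin{equation}\label{eq:Vformula}
V'(y)=\frac2{\pi(n-2)!}\int_0^{\nu_y}\nu^{n-2}\frac{K(1-m)}{K(m)}\,\rmd\nu,
\end{equation}
where $m$ is evaluated at $\beta(\nu,y)$. Recall that $K\ge\pi/2$, that $K(m)=\pi/2+O(m)$ near $0$, and that $K(1-m)=\frac12\log(1/m)+O(1)$ on $(0,1]$.

For $\nu\le c\nu_y$ we saw that $z_-\le1/2$. Then $1-m\ge1/(2z_+)$, so $K(m)\lesssim\log\nu_y$. Thus $V'(y)\gtrsim\nu_y^{n-1}/\log\nu_y$. This proves \eqref{eq:Vprime}, since $V(y)\sim\nu_y^n$ and $1+y\sim\nu_y\log\nu_y$.

Next let $y\le1$, so that $z_+\lesssim1$. By \eqref{eq:AI},
\[
\sqrt{1-z_-}\,(z_+-1)\lesssim y\lesssim z_+-1 .
\]
Hence $m\gtrsim y$ for all $\nu<\nu_y$. For $\nu<2$ we have $z_-\le\nu^2/4$, so also $m\lesssim y(2-\nu)^{-3/2}$. The remaining interval $[2,\nu_y]$ has length $O(y^{2/3})$. Since $K(1-m)/K(m)=\pi^{-1}\log(1/m)+O(1)$, formula \eqref{eq:Vformula} gives
\[
V'(y)=\frac{2^n}{\pi^2(n-1)!}\log\frac1y+O(1).
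\]
Integrating and inverting, we obtain \eqref{eq:Phi0}.

Finally, replace $\sqrt{z_+-z}$ by $r_++O(1)$ in the formula for $I$. The remaining integral equals $\pi(1-\sqrt{z_-})$, so by \eqref{eq:roots} and \eqref{eq:rplus}
\[
Z(\nu,y)=r_+-\nu/2+O(1)=(\nu_y-\nu)/2+O(\nu_y/\log\nu_y).
\]
Lemma \ref{lem:volume} gives $n!\,V(y)=\nu_y^n(1+O(1/\log\nu_y))$. Since $y=\nu_y\log\nu_y+O(\nu_y)$, \eqref{eq:Phiinf} follows.
\end{proof}

\section{Singular values of truncated Fourier transform}\label{sec:T}

Define $T_b:L^2(B_1)\to L^2(B_b)$ by $T_bh=(2\pi)^{-n/2}\hat h|_{B_b}$. In this section $b=2\kappa$, and we prove the following version of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:T}
For all $j\ge1$ and $\kappa\ge1$,
\[
\log(1/\sigma_j(T_{2\kappa}))=\kappa\Phi(j/\kappa^n)+O(\log(\kappa+j)).
\]
\end{theorem}

We recall some facts from \cite{Sle64}. Let $d_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, and let $\nu=\ell+\frac{n-2}2$. There is an orthogonal basis $(\phi_k)_{k\ge0}$ of $L^2(0,1)$ consisting of real solutions of
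\begin{equation}\label{eq:Hankel}
\gamma\phi(r)=\int_0^1\sqrt{br\rho}\,J_\nu(br\rho)\phi(\rho)\,\rmd\rho,\qquad\gamma=\gamma_{\ell,k}\ne0 .
\end{equation}
The singular values of $T_b$ are the numbers $\mu_{\ell,k}=\sqrt b\,\abs{\gamma_{\ell,k}}$, each repeated $d_\ell$ times. The $\phi_k$ are also the eigenfunctions of the Sturm--Liouville problem
\[
-((1-r^2)\phi')'+\big(b^2r^2+(\nu^2-\tfrac14)r^{-2}\big)\phi=\chi\phi .
\]
They are ordered so that $\chi_{\ell,0}<\chi_{\ell,1}<\cdots$, and $\phi_k$ has exactly $k$ zeros in $(0,1)$.

By \eqref{eq:Hankel}, $r^{-\nu-1/2}\phi_k$ extends to an entire function of $r^2$. Hence $v=r^{-1/2}\phi_k$ solves
\begin{equation}\label{eq:ODE}
(pv')'=pWv,\qquad p(r)=r(r^2-1),
\end{equation}
on all of $(0,\infty)$, where the parameter in $W$ is $\beta=\beta_{\ell,k}:=\chi_{\ell,k}-\frac34-b^2-\nu^2$. Multiplying \eqref{eq:ODE} by $v$ and integrating over $(0,1)$ shows that $\beta+b^2+\nu^2>b^2r^2+\nu^2/r^2$ for some $r\in(0,1)$. Consequently
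\begin{equation}\label{eq:cases}
\text{either}\quad\beta>0,\qquad\text{or}\quad\nu<b\ \text{ and }\ {-2b^2}<\beta\le0 .
\end{equation}

We need two facts about \eqref{eq:ODE}, one on each side of $r=1$. In both, the implied constants are absolute.

\begin{lemma}\label{lem:tunnel}
Assume $b\ge2$ and \eqref{eq:cases}, and put $M=b+\nu+\abs\beta^{1/2}$. If $v\not\equiv0$ is a real solution of \eqref{eq:ODE} that is smooth on $[1,\infty)$, then $v(1)\ne0$ and
\[
\log\limsup_{r\to\infty}r^{3/2}\abs{v(r)/v(1)}=A(\beta,\nu)+O(\log M).
\]
\end{lemma}

\begin{lemma}\label{lem:zeros}
If $\beta\ge0$, then every real solution $v\not\equiv0$ of \eqref{eq:ODE} on $(0,1)$ has $\pi^{-1}I(\beta,\nu)+O(1)$ zeros there.
\end{lemma}

We postpone their proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:T}]
Integrate by parts twice in \eqref{eq:Hankel}, using $(x^{\nu+1}J_{\nu+1})'=x^{\nu+1}J_\nu$. For fixed $b,\ell,k$ and $r\to\infty$ this gives
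\[
\gamma\phi_k(r)=(br)^{-1/2}J_{\nu+1}(br)\phi_k(1)+O(r^{-3/2}).
\]
Since $\limsup_{x\to\infty}\sqrt x\abs{J_{\nu+1}(x)}=\sqrt{2/\pi}$, we obtain the exact formula
\[
1/\mu_{\ell,k}=\sqrt{\pi b/2}\,\limsup_{r\to\infty}r^{3/2}\abs{v(r)/v(1)} .
\]
Write $A_{\ell,k}=A(\beta_{\ell,k},\nu)$. If $\beta>0$, then $M^2\lesssim\beta+\nu^2+b^2=b^2(z_++z_-)$, so $M\lesssim b+A_{\ell,k}$ by \eqref{eq:Abounds}. In the other case of \eqref{eq:cases} we have $M\lesssim b$. Lemma \ref{lem:tunnel} therefore gives
\[
\log(1/\mu_{\ell,k})=A_{\ell,k}+O(\log(b+A_{\ell,k})).
\]
Let $L_1\le L_2\le\cdots$ be the numbers $A_{\ell,k}$, each repeated $d_\ell$ times. The functions $L\mapsto L\pm C\log(C+b+L)$ are increasing on $L\ge0$, so the estimate survives rearrangement:
\begin{equation}\label{eq:sorted}
\log(1/\sigma_j(T_b))=L_j+O(\log(b+L_j)).
\end{equation}

We next compute $\cN(L)=\#\{j:L_j\le L\}$ for $L\ge0$. If $\nu>\nu_L$, then $\beta_{\ell,k}>0$ and $A_{\ell,k}>L$ for all $k$. If $\nu\le\nu_L$, then $A_{\ell,k}\le L$ is equivalent to $\beta_{\ell,k}\le\beta(\nu,L)$. Suppose that a solution of \eqref{eq:ODE} with $\beta=\beta(\nu,L)$ has $k_*$ zeros in $(0,1)$. By Sturm comparison, $\beta_{\ell,k}\le\beta(\nu,L)$ implies $k_*\ge k-1$, and the opposite inequality implies $k\ge k_*-1$. By Lemma \ref{lem:zeros}, the number of $k$ with $A_{\ell,k}\le L$ is thus $Z(\nu,L)+O(1)$.

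For $n\ge3$ we have $d_\ell=\frac2{(n-2)!}\nu^{n-2}+O(\nu^{n-3})$, and for $n=2$ the main term is exact except at $\ell=0$. Since $Z(\cdot,L)$ is monotone and bounded by $\nu_L$, the function $\nu^{n-2}Z(\nu,L)$ has total variation $O(\nu_L^{n-1})$. Comparing the sum over $\ell$ with the integral in Lemma \ref{lem:volume}, we find $\cN(L)=\kappa^nV(L/\kappa)+O(\nu_L^{n-1})$. The main term is $\sim\nu_L^n$, so
\[
\cN(L)^{1/n}=\kappa V(L/\kappa)^{1/n}+O(1).
\]

Put $y_j=\Phi(j/\kappa^n)$ and $J=\max\{j,N_\kappa\}^{1/n}=\kappa V(y_j)^{1/n}$. We have $\cN(L_j)\ge j$, and $\cN(L)<j$ for $0\le L<L_j$. Since $V$ is continuous and $\kappa^nV\ge N_\kappa$, it follows that $\kappa V(L_j/\kappa)^{1/n}=J+O(1)$. By \eqref{eq:Vprime},
\[
\Big|\log\frac{1+L_j/\kappa}{1+y_j}\Big|\lesssim\Big|\log\frac{V(L_j/\kappa)}{V(y_j)}\Big|\lesssim\frac1J\lesssim1 .
\]
Hence $\abs{L_j-\kappa y_j}\lesssim\kappa(1+y_j)/J$, which is $O(\log(\kappa+j))$ by \eqref{eq:Phiinf}. In particular $L_j\lesssim\kappa+j$, and \eqref{eq:sorted} completes the proof.
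\end{proof}

\subsection{The tunnelling estimate}

\begin{proof}[Proof of Lemma \ref{lem:tunnel}]
We split $[1,\infty)$ at $r_0=1+(12M^2)^{-1}$ and $r_1=M^2$.

\smallskip\noindent\textbf{Near the singular point.}
On $[1,2]$ we have $\abs{pW}\le6M^2$ and $p\ge2(r-1)$. From $pv'=\int_1^rpWv$ we get $\abs{v'(r)}\le3M^2\max_{[1,r]}\abs v$. Thus $v(1)=0$ would force $v\equiv0$. Normalizing $v(1)=1$, we obtain $\abs{v-1}\le1/3$ and $\abs{v'}\le4M^2$ on $[1,r_0]$. Also $\int_1^{r_0}W_+^{1/2}\rmd r=O(1)$.

\smallskip\noindent\textbf{Near infinity.}
For $r\ge r_1$ we have $W<0$, and $u=\sqrt p\,v$ satisfies $u''+b^2u=O(M^2r^{-2})u$. The logarithmic derivative of $(u')^2+b^2u^2$ is $O(M^2r^{-2})$, so this quantity has a limit comparable to its value at $r_1$. Since $u$ oscillates, the limit equals $b^2\limsup u^2$.

Let $g=(\abs W+M^{-4})^{1/2}$ and $\cE=(v')^2+g^2v^2$. On $[r_0,r_1]$ we have $M^{-2}\le g\lesssim M^2$. By the two previous steps $\log\cE(r_0)=O(\log M)$, and it suffices to show that
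\begin{equation}\label{eq:goal}
\log\cE(r_1)=2A+O(\log M).
\end{equation}

\smallskip\noindent\textbf{The middle interval.}
The equation gives
\[
\cE'=2(2W_++M^{-4})vv'-2(p'/p)(v')^2+(g^2)'v^2 .
\]
Using $2g\abs{vv'}\le\cE$, we obtain
\begin{equation}\label{eq:energy}
\abs{(\log\cE)'}\le2W_+^{1/2}+M^{-2}+2(\log p)'+2\abs{(\log g)'}.
\end{equation}
Since $W$ is rational of bounded degree, $g$ has a bounded number of intervals of monotonicity. The last three terms in \eqref{eq:energy} therefore have integral $O(\log M)$ over $[r_0,r_1]$. Thus $\abs{\log\cE(r_1)}\le2A+O(\log M)$. This proves the upper bound in \eqref{eq:goal}, and it proves the lower bound whenever $A=O(1)$.

If $\beta\le0$, then $A=0$ by \eqref{eq:cases}. If $\beta>0$, then $W$ decreases on $(1,\infty)$, so $A=O(1)$ when $W(r_0)\le M^{-4}$. In the remaining case $r_0<r_+<r_1$, and $(pv')(r_0)=\int_1^{r_0}pWv\gtrsim M^{-8}$. On $[r_0,r_+]$ we have $W\ge0$ and
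\[
(pvv')'=p\big((v')^2+Wv^2\big)\ge2W^{1/2}pvv'.
\]
Hence $\cE(r_+)\ge2(gvv')(r_+)\ge M^{-C}e^{2A}$. Integrating \eqref{eq:energy} over $[r_+,r_1]$, where $W_+=0$, gives the lower bound in \eqref{eq:goal}.
\end{proof}

\subsection{Counting zeros}

The point of the next proof is a change of variable in which the coefficient decays exponentially in both directions, at a rate independent of the parameters.

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
Put $z=r^2$ and $x=\log(z/(1-z))$. By \eqref{eq:roots}, equation \eqref{eq:ODE} becomes
\[
v_{xx}+Qv=0,\qquad Q=\tfrac14b^2(1-z)(z-z_-)(z_+-z),
\]
and $I=\int Q_+^{1/2}\rmd x$. There is at most one zero in the region $z\le z_-$, where $Q\le0$. We may thus assume $z_-<1$ and work in $z_-<z<1$. Parametrize this interval by $y\in\mR$, where $w=e^y=(z-z_-)/(1-z)$. Then
\[
\alpha:=\frac{\rmd y}{\rmd x}=1+\frac{z_-}w,\qquad
\widetilde Q:=\frac Q{\alpha^2}=c_*\frac{w^3(1+mw)}{(w+z_-)^2(1+w)^3},\qquad I=\int_\mR\widetilde Q^{1/2}\rmd y .
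\]
Here $c_*>0$ does not depend on $y$, and $m=(z_+-1)/(z_+-z_-)\in[0,1)$. The first two $y$-derivatives of $\log Q$ and $\log\widetilde Q$ are bounded by absolute constants. For $w\ge1$ we have $\alpha\sim1$ and $\widetilde Q\sim c_*(w^{-2}+mw^{-1})$. For $w\le1$ we have $\widetilde Q\sim c_*w/\alpha^2$, and $\alpha$ is nonincreasing. Therefore, whenever $y'$ lies between $0$ and $y$,
\begin{equation}\label{eq:unimodal}
\widetilde Q(y)\lesssim e^{-\abs{y-y'}}\widetilde Q(y'),\qquad(\alpha\widetilde Q)(y)\lesssim e^{-\abs{y-y'}}(\alpha\widetilde Q)(y').
\end{equation}
Let $[y_1,y_2]$ be the smallest closed interval containing $0$ and $\{\widetilde Q\ge1\}$, and let $x_1,x_2$ be the corresponding values of $x$. Then $\widetilde Q(y_i)\le1$, with equality if $y_i\ne0$.

\smallskip\noindent\textbf{Zeros outside $[y_1,y_2]$.}
We use Bargmann's classical argument. Between two consecutive zeros beyond $x_i$ we have $\int v_x^2=\int Qv^2$ and $v(x)^2\le\abs{x-x_i}\int v_x^2$. Hence the integral of $\abs{x-x_i}Q$ between them is at least $1$. Beyond $x_i$ we also have $\abs{x-x_i}\le2\abs{y-y_i}/\alpha(y_i)$, and $Q\,\rmd x=\alpha\widetilde Q\,\rmd y$. By \eqref{eq:unimodal}, the number of zeros there is at most $1+C\widetilde Q(y_i)=O(1)$.

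\smallskip\noindent\textbf{Zeros in $[y_1,y_2]$.}
We may assume $y_1<y_2$. By \eqref{eq:unimodal}, both the supremum and the integral of $\widetilde Q^{-1/2}$ over $[y_1,y_2]$ are $O(1)$. Define the Pr\"ufer angle $\theta$ by $v=\rho\sin\theta$ and $v_x=Q^{1/2}\rho\cos\theta$. It satisfies
\[
\theta_y=\widetilde Q^{1/2}+f\sin2\theta,\qquad f=\tfrac14(\log Q)_y .
\]
The zeros of $v$ are the points where $\theta\in\pi\mathbb Z$, and $\theta_y>0$ at each of them. Moreover,
\[
f\sin2\theta=-\tfrac12f\widetilde Q^{-1/2}(\cos2\theta)_y-f^2\widetilde Q^{-1/2}\sin^22\theta .
\]
An integration by parts gives $\int_{y_1}^{y_2}f\sin2\theta\,\rmd y=O(1)$. The number of zeros is thus $\pi^{-1}\int_{y_1}^{y_2}\widetilde Q^{1/2}\rmd y+O(1)$. By \eqref{eq:unimodal}, the last integral is $I+O(1)$.
\end{proof}

\section{Singular values of linearized scattering matrix}\label{sec:F}

\subsection{The stable region}

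\begin{proof}[Proof of \eqref{eq:stable}]
Let $\delta=(1-j/N_\kappa)/(2n)$, $b=2\kappa(1-\delta)$ and $S=T_b^*T_b$. Then $0\le S\le1$ and $\tr S=(1-\delta)^nN_\kappa\ge(N_\kappa+j)/2$. The kernel of $S$ is $k(x-y)$, where $k$ is the inverse Fourier transform of $\mathbf 1_{B_b}$. Since $\abs{k(x)}\lesssim\kappa^n(1+\kappa\abs x)^{-\frac{n+1}2}$,
\[
\tr(S-S^2)=\int_{B_1}\int_{\mR^n\setminus B_1}\abs{k(x-y)}^2\,\rmd y\,\rmd x\lesssim\int\min\{\abs x,1\}\abs k^2\,\rmd x\lesssim\kappa^{n-1}\log(2\kappa).
\]
On $[0,1]$ we have $\mathbf 1_{\{\lambda\ge1/2\}}\ge\lambda-2(\lambda-\lambda^2)$. So if $j\le N_\kappa-C\kappa^{n-1}\log(2\kappa)$ with $C$ large, then $S$ has at least $j$ eigenvalues $\ge1/2$. Any $h$ in the span of the corresponding eigenfunctions satisfies
\[
\int_{\mR^n\setminus B_b}\frac{\abs{\hat h}^2}{\abs\xi}\,\rmd\xi\le\frac1b\int_{\mR^n\setminus B_b}\abs{\hat h}^2\,\rmd\xi\le\frac1b\int_{B_b}\abs{\hat h}^2\,\rmd\xi\le\int_{B_b}\frac{\abs{\hat h}^2}{\abs\xi}\,\rmd\xi .
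\]
On $B_b$ we have $w_\kappa\gtrsim\delta^{(n-3)_+/2}\abs\xi^{-1}$. Hence \eqref{eq:HS} gives $\norm{F_\kappa(h)}_\HS^2\gtrsim\delta^{(n-3)_+/2}\norm h_{H^{-1/2}}^2$ on this span, and the max-min principle proves \eqref{eq:stable}.
\end{proof}

\subsection{The plunge and unstable regions}

Let $\cP_M$ be the space of polynomials on $\mR^n$ of degree less than $M$. For $X=H^s_{\ol B_1}$, write $\norm p_{X^*}=\sup\{\abs{\langle h,p\rangle}:\norm h_X\le1\}$. Fix an integer $m\ge\abs s+1$. The dual of $X$ is $H^{-s}(B_1)$, so $\norm p_{X^*}\lesssim\norm p_{H^m(B_1)}$.

\begin{lemma}\label{lem:poly}
Let $M\ge2\kappa$. On $\cP_M$, the norms of $X^*$ and $L^2(B_1)$ are equivalent up to a factor $M^C$. The same holds for the norms of $L^2(B_{2\kappa},w_\kappa\rmd\xi)$ and $L^2(B_{2\kappa})$.
\end{lemma}

\begin{proof}
We compare each norm with the supremum norm. Let $p\in\cP_M$ and $\sup_{B_1}\abs p=1$. Markov's inequality on the ball \cite{Kel28} gives $\sup_{B_1}\abs{\partial^\alpha p}\lesssim M^{2\abs\alpha}$ for $\abs\alpha\le m$. Thus $\norm p_{X^*}\le M^C$. It also shows that $\abs p\ge1/2$ on a ball of radius $\sim M^{-2}$ contained in $B_1$, at distance $\gtrsim M^{-2}$ from $\partial B_1$. Testing with $h=(1-\abs x^2)_+^m\ol p$, we get $\norm p_{X^*}\ge M^{-C}$. The case $s=0$ covers $L^2(B_1)$.

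For the second claim, rescale $B_{2\kappa}$ to $B_1$. The function $\kappa w_\kappa(2\kappa\eta)$ does not depend on $\kappa$, is integrable on $B_1$, and is $\gtrsim(1-\abs\eta)^n$. Integrability gives the upper bound, and the same small ball gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y=L^2(B_{2\kappa},w_\kappa\rmd\xi)$. By \eqref{eq:HS}, $F_\kappa$ has the same singular values as the map $h\mapsto\hat h$ from $X$ to $Y$. Let $\lambda_j=(2\pi)^{n/2}\sigma_j(T_{2\kappa})$ be the singular values of the same map from $L^2(B_1)$ to $L^2(B_{2\kappa})$. Consider the Taylor polynomial
\[
D_Mh(\xi)=\sum_{k<M}\frac1{k!}\langle h,(-\bfi x\cdot\xi)^k\rangle .
\]
For both pairs of spaces, the norm of $h\mapsto\hat h-D_Mh$ is at most $C\kappa^C\sum_{k\ge M}k^m(2\kappa)^k/k!$. This is at most $e^{-M}$ when $M\ge C\kappa$.

The operator $D_M$ is the restriction map $X\to\cP_M^*$ followed by a linear map $\cP_M^*\to\cP_M$ which does not depend on $X$ or $Y$. Its nonzero singular values are those of the latter map, if $\cP_M^*$ carries the norm dual to $\norm\cdot_{X^*}$ and $\cP_M$ carries the norm of $Y$. By Lemma \ref{lem:poly}, they change by at most a factor $M^C$ when we pass from one pair of spaces to the other. Therefore
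\[
M^{-C}(\lambda_j-e^{-M})-e^{-M}\le\sigma_j(F_\kappa)\le M^C(\lambda_j+e^{-M})+e^{-M}.
\]
Theorem \ref{thm:T} and \eqref{eq:Phiinf} give $\lambda_j\ge e^{-C(\kappa+j)}$. If $M=\lceil C_1(\kappa+j)\rceil$ with $C_1$ large, the terms containing $e^{-M}$ can thus be absorbed. We obtain $\log\sigma_j(F_\kappa)=\log\lambda_j+O(\log(\kappa+j))$, and the result follows from Theorem \ref{thm:T}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:plunge} and \eqref{eq:unstable}]
For \eqref{eq:plunge}, combine Theorem \ref{thm:main} with \eqref{eq:Phi0}, taking $\delta=(j-N_\kappa)/\kappa^n$. The assumptions give $\kappa\delta/\log(1/\delta)\gg\log\kappa$, so the error in Theorem \ref{thm:main} is negligible. For \eqref{eq:unstable}, use \eqref{eq:Phiinf} and the fact that $\log(\kappa+j)\lesssim j^{1/n}$ when $j\ge N_\kappa$.
\end{proof}

\section{From resolution to optimal stability estimates}\label{sec:stability}

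Let $\cR_\kappa=(-\Delta-\kappa^2-\bfi0)^{-1}$. On any fixed ball $B$ one has $\norm{\cR_\kappa}_{L^2(B)\to L^2(B)}\lesssim\kappa^{-1}$ for $\kappa\ge1$, see \cite{Agm75}. For $q\in\cQ$, unique solvability of the direct problem means that $U_q=(1-\cR_\kappa q)^{-1}$ exists on $L^2(B_1)$. It maps incident waves to total waves. We have $\norm{U_q}\lesssim1$ uniformly in $q\in\cQ$ and $\kappa\ge1$. For large $\kappa$ this follows from the Neumann series. For bounded $\kappa$ it follows from continuity in $(\kappa,q)$, since $\cQ$ is compact in $L^\infty$.

Regard $P_\kappa$ as a map into $L^2(B_1)$, so that $\cF_\kappa(q)=\kappa^{\frac{n-1}2}P_\kappa^*qU_qP_\kappa$. Let $F_\kappa^{q_1,q_2}(h)$ be the operator with kernel
\[
\kappa^{\frac{n-1}2}\int h(x)u_{q_1}(x,\omega)u_{q_2}(x,-\theta)\,\rmd x .
\]
Then $F_\kappa^{0,0}=F_\kappa$. The resolvent identity $q_1U_{q_1}-q_2U_{q_2}=U_{q_2}^t(q_1-q_2)U_{q_1}$, in which $U^t$ is the transpose, gives
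\[
\cF_\kappa(q_1)-\cF_\kappa(q_2)=F_\kappa^{q_1,q_2}(q_1-q_2).
\]
This allows us to prove Theorems \ref{thm:linear} and \ref{thm:nonlinear} together. We abbreviate $\Theta=\Theta_\kappa(t)$, and note that \eqref{eq:omega} implies
\begin{equation}\label{eq:Theta}
\Theta\log(e\Theta/\kappa)\sim\kappa+\log(1/t).
\end{equation}

\subsection{Special solutions}

\begin{lemma}\label{lem:CGO}
Let $q\in\cQ$, and let $\zeta\in\mC^n$ satisfy $\zeta\cdot\zeta=\kappa^2$ and $\abs\zeta\ge C$. Then $(\Delta+\kappa^2+q)u=0$ has a solution $u=e^{\bfi\zeta\cdot x}(1+\psi)$ in $B_2$ with $\norm\psi_{H^s(\mR^n)}\lesssim\abs\zeta^{-1}$. If $\zeta=\kappa\omega$ is real, one may take $u=u_q(\cdot,\omega)$.
\end{lemma}

\begin{proof}
We must solve $p(D)\psi=q(1+\psi)$ in $B_2$, where $p(\eta)=(\eta+\zeta)\cdot(\eta+\zeta)-\kappa^2$. Fix $\chi\in C_c^\infty(\mR^n)$ with $\chi=1$ on $B_4$. By \cite[Theorem 3.1.1]{Hor63}, $p(D)$ has a fundamental solution $\mathcal G$ such that $\abs{\widehat{\chi\mathcal G}}\le C/\tilde p$, where $\tilde p=(\sum_\alpha\abs{\partial^\alpha p}^2)^{1/2}$ and $C$ depends only on $n$ and $\chi$.

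For real $\eta$ we have $\tilde p\ge2\abs{\eta+\zeta}\ge2\abs{\operatorname{Im}\zeta}$. Moreover, either $\abs{\eta+\zeta}\ge\kappa/2$ or $\abs p\ge\frac34\kappa^2$. Since $\abs\zeta^2=\kappa^2+2\abs{\operatorname{Im}\zeta}^2$, it follows that $\tilde p\gtrsim\abs\zeta$. As $H^s$ is an algebra, the equation $\psi=(\chi\mathcal G)*(q+q\psi)$ can be solved by a Neumann series. This gives the first claim.

For real $\zeta$, replace convolution with $\chi\mathcal G$ by $\chi e^{-\bfi\zeta\cdot x}\cR_\kappa e^{\bfi\zeta\cdot x}\chi$. The conjugated resolvent commutes with derivatives. This operator therefore has norm $\lesssim\kappa^{-1}$ on $H^k$ for each integer $k\ge0$, and on $H^s$ by interpolation. The resulting $u$ solves the Lippmann--Schwinger equation in $B_2$.
\end{proof}

Let $u_1,u_2$ be such solutions for $q_1,q_2$, with $\zeta_1+\zeta_2=-\xi\in\mR^n$ and $\abs{\zeta_i}\ge\lambda$. The function $\psi_1+\psi_2+\psi_1\psi_2$ has $H^s$ norm $\lesssim\lambda^{-1}$. For $h\in L^2(B_1)$, the Cauchy--Schwarz inequality on the Fourier side gives
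\begin{equation}\label{eq:remainder}
\Big|\int hu_1u_2\,\rmd x-\hat h(\xi)\Big|^2\lesssim\lambda^{-2}H(\xi),\qquad H=\abs{\hat h}^2*(1+\abs{\cdot}^2)^{-s}.
\end{equation}
Since $s>n/2$, we have $\int H\lesssim\norm h_{L^2}^2$. The integrals of $w_\kappa\mathbf 1_{B_{2\kappa}}$ over unit balls are bounded uniformly in $\kappa$, so also $\int_{B_{2\kappa}}Hw_\kappa\lesssim\norm h_{L^2}^2$. Taking $\zeta_1=\kappa\omega$ and $\zeta_2=-\kappa\theta$ and using \eqref{eq:coarea}, we conclude that
\begin{equation}\label{eq:Born}
\norm{F_\kappa^{q_1,q_2}(h)-F_\kappa(h)}_\HS\lesssim\kappa^{-1}\norm h_{L^2}\quad\text{for }\kappa\ge C.
\end{equation}

To use complex $\zeta$, we approximate local solutions by scattering solutions.

\begin{lemma}\label{lem:Runge}
Let $q\in\cQ$ and $\Lambda\ge8\kappa$. Suppose that $(\Delta+\kappa^2+q)u=0$ in $B_2$ and $\norm u_{L^2(B_2)}\le1$. Then there is $f\in L^2(\mS^{n-1})$ with
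\[
\norm{u-U_qP_\kappa f}_{L^2(B_1)}\lesssim e^{-\Lambda/3},\qquad\norm f_{L^2}\le e^{C\Lambda\log(\Lambda/\kappa)}.
\]
If $q=0$, the first estimate also holds in $L^\infty(B_1)$.
\end{lemma}

\begin{proof}
The function $v=u-\cR_\kappa(qu)$ solves $(\Delta+\kappa^2)v=0$ in $B_2$. It satisfies $\norm v_{L^2(B_2)}\lesssim1$, and $u=U_qv$ in $B_1$. Separation of variables gives an orthogonal expansion $v=\sum_\ell P_\kappa f_\ell$ in $L^2(B_2)$, where $f_\ell$ is a spherical harmonic of degree $\ell$. With $\nu=\ell+\frac{n-2}2$,
\[
P_\kappa f_\ell(r\theta)=(2\pi)^{n/2}\bfi^\ell\frac{(\kappa r)^\ell g_\nu(\kappa r)}{2^\nu\Gamma(\nu+1)}f_\ell(\theta),\qquad g_\nu(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x).
\]
The function $y=-g_\nu'/g_\nu$ vanishes at $0$ and solves $y'=1+y^2-(2\nu+1)y/x$. It cannot leave $[0,1]$ while $x<\nu+\frac12$. Hence
\[
e^{-x}\le g_\nu(x)\le1\quad\text{for }0\le x\le\nu+\tfrac12 .
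\]
For $\ell>\Lambda$, this and $\norm{f_\ell}_{L^\infty}\lesssim d_\ell^{1/2}\norm{f_\ell}_{L^2}$ give
\[
\norm{P_\kappa f_\ell}_{L^\infty(B_1)}\lesssim\ell^Ce^{2\kappa}2^{-\ell}\norm{P_\kappa f_\ell}_{L^2(B_2)}.
\]
Thus $f=\sum_{\ell\le\Lambda}f_\ell$ satisfies $\norm{v-P_\kappa f}_{L^\infty(B_1)}\lesssim e^{-\Lambda/3}$. Applying $U_q$ proves the approximation claims.

For $\ell\le\Lambda$, integrate $\abs{P_\kappa f_\ell}^2$ only over $\kappa r\le\min\{\kappa,\nu+\frac12\}$, and use $2^\nu\Gamma(\nu+1)\le(2\nu+2)^\nu$. This yields
\[
\norm{P_\kappa f_\ell}_{L^2(B_2)}\ge e^{-\kappa}\Lambda^{-C}(c\kappa/\Lambda)^\Lambda\norm{f_\ell}_{L^2},
\]
and the bound for $f$ follows by orthogonality.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:linear} and \ref{thm:nonlinear}]
We are given $h\in H^s_{\ol B_1}$ with $\norm h_{H^s}\lesssim1$ and $\norm{F_\kappa^{q_1,q_2}(h)}_\HS\le t$. In the linear case $q_1=q_2=0$. We then take $\psi_i=0$ for every $\zeta_i$, the left hand sides of \eqref{eq:remainder} and \eqref{eq:Born} vanish, and any $s>0$ is allowed. In both cases
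\begin{equation}\label{eq:split}
\norm h_{L^2}\lesssim\norm{\hat h}_{L^2(B_R)}+R^{-s}\quad\text{for }R\ge1.
\end{equation}
Let $\kappa_0\ge2$ be a large constant.

\smallskip\noindent\textbf{Frequencies below $\kappa$.}
Let $\kappa\ge\kappa_0$ and $1\le R\le\kappa$. By \eqref{eq:HS} and \eqref{eq:Born},
\[
\norm{\hat h}_{L^2(B_R)}\lesssim R^{1/2}\norm{F_\kappa(h)}_\HS\lesssim R^{1/2}t+\kappa^{-1/2}\norm h_{L^2}.
\]
We insert this in \eqref{eq:split}, absorb the last term, and choose $R=\min\{\kappa,t^{-2/(2s+1)}\}$. The result is
\begin{equation}\label{eq:low}
\norm h_{L^2}\lesssim t^{\frac{2s}{2s+1}}+\kappa^{-s}.
\end{equation}
This estimate is trivially true for $\kappa<\kappa_0$ as well.

\smallskip\noindent\textbf{Frequencies above $\kappa$.}
Let $R\ge\kappa_0\kappa$ and $\abs\xi\le R$. We put $\zeta_{1,2}=-\xi/2\pm\eta$, where
\[
\eta=\begin{cases}(\kappa^2-\abs\xi^2/4)^{1/2}e_1,&n=2,\\(\kappa^2-\abs\xi^2/4+R^2)^{1/2}e_1+\bfi Re_2,&n\ge3.\end{cases}
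\]
Here the $e_i$ are real orthonormal vectors perpendicular to $\xi$, and for $n=2$ the square root may be imaginary. Then $\zeta_i\cdot\zeta_i=\kappa^2$ and $\abs{\operatorname{Im}\zeta_i}\le R$. In the nonlinear case $\abs{\zeta_i}\ge\kappa_0$, because $\abs{\zeta_i}\ge R$ for $n\ge3$ and $\abs{\zeta_i}\ge\kappa$ for $n=2$.

The corresponding solutions satisfy $\abs{u_i}\lesssim e^{2R}$ in $B_2$. Lemma \ref{lem:Runge} with $\Lambda=15R$ gives approximations $\tilde u_i=U_{q_i}P_\kappa f_i$ with error $\lesssim e^{-3R}$ and with $\norm{f_i}_{L^2}\le e^{CR\log(R/\kappa)}$. By the definition of $F_\kappa^{q_1,q_2}$, we have $\abs{\int h\tilde u_1\tilde u_2}\le t\norm{f_1}_{L^2}\norm{f_2}_{L^2}$. In the nonlinear case $\norm h_{L^\infty}\lesssim1$, and in the linear case the approximation is uniform. Either way,
\[
\Big|\int hu_1u_2\,\rmd x\Big|\lesssim e^{CR\log(R/\kappa)}t+e^{-R}.
\]
Combining this with \eqref{eq:remainder} and integrating over $B_R$, we get
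\[
\norm{\hat h}_{L^2(B_R)}\lesssim R^{n/2}\big(e^{CR\log(R/\kappa)}t+e^{-R}\big)+\kappa_0^{-1}\norm h_{L^2},
\]
with constants independent of $\kappa_0$. For large $\kappa_0$ the last term is absorbed in \eqref{eq:split}. Powers of $R$ can be included in the exponential, so
\begin{equation}\label{eq:high}
\norm h_{L^2}\lesssim R^{-s}\big(1+e^{C_1R\log(R/\kappa)}t\big)\quad\text{for }R\ge\kappa_0\kappa .
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
Let $R=\epsilon\Theta$ with a small constant $\epsilon>0$. If $R<\kappa_0\kappa$, then $\Theta\sim\kappa$ and \eqref{eq:low} is the desired estimate. Otherwise $\log(1/t)\ge\kappa$, and \eqref{eq:Theta} shows that $C_1R\log(R/\kappa)\le\log(1/t)$ when $\epsilon$ is small. Then \eqref{eq:high} gives $\norm h_{L^2}\lesssim\Theta^{-s}$.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:linear} and \ref{thm:nonlinear}]
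Let $\varphi$ be the polar angle in the $(x_1,x_2)$ plane. Fix a real nonzero $\chi\in C_c^\infty(B_1)$ which does not depend on $\varphi$ and vanishes near $\{x_1=x_2=0\}$. Below, $\epsilon>0$ is a small constant.

\smallskip\noindent\textbf{The term $\Theta^{-s}$.}
Let $m=\lceil C_2\Theta\rceil$ with $C_2$ large, and put $q=\epsilon m^{-s}\chi\cos(m\varphi)$. Then $\norm q_{H^s}\lesssim\epsilon$ and $\norm q_{L^2}\sim\epsilon m^{-s}$. Let $D=F_\kappa(q)$ in the linear case and $D=\cF_\kappa(q)-\cF_\kappa(-q)$ in the nonlinear case. It suffices to prove that $\norm D_\HS\le t$.

The rotation $\varphi\mapsto\varphi+\pi/m$ interchanges $q$ and $-q$. If $\mathcal U$ is the unitary operator that it induces on $L^2(\mS^{n-1})$, then $\mathcal UD\mathcal U^{-1}=-D$. Let $\Pi$ be the orthogonal projection onto the spherical harmonics of degree less than $m/2$. Its range is spanned by eigenvectors of $\mathcal U$ with eigenvalues $e^{\bfi\pi k/m}$, $\abs k<m/2$. No two of these have ratio $-1$, and hence $\Pi D\Pi=0$.

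We also have $D=\kappa^{\frac{n-1}2}P_\kappa^*BP_\kappa$, where $B=q$ or $B=q(U_q+U_{-q})$. In both cases $\norm B\lesssim1$. The terms of degree less than $m/2$ in the Taylor series of $e^{\bfi\kappa x\cdot\omega}$ do not contribute to $P_\kappa(1-\Pi)$. Therefore
\[
\norm D_\HS\lesssim\kappa^{\frac{n-1}2}\norm{P_\kappa(1-\Pi)}_\HS\lesssim\kappa^{\frac{n-1}2}\sum_{k\ge m/2}\frac{\kappa^k}{k!}\lesssim\kappa^{\frac{n-1}2}\Big(\frac{2e\kappa}m\Big)^{m/2}.
\]
By \eqref{eq:Theta}, this gives $\norm D_\HS\le t$ when $C_2$ is large.

\smallskip\noindent\textbf{The H\"older term.}
Let $R=t^{-2/(2s+1)}\ge1$, so that this term equals $R^{-s}$. If $\kappa\le\kappa_0R$, then $\Theta\le\kappa+\log(1/t)\lesssim R$ and the previous step suffices. Otherwise $\kappa\ge\kappa_0$ and $R\le\kappa/2$. Put $q=\epsilon R^{-s}\chi\cos(Rx_1)$, so that $\norm q_{H^s}\lesssim\epsilon$ and $\norm q_{L^2}\sim\epsilon R^{-s}$.

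Within distance $R/2$ of $(\pm R,0,\dots,0)$ we have $w_\kappa\lesssim R^{-1}$. Elsewhere we use the rapid decay of $\hat\chi$ and the uniform local integrability of $w_\kappa$. Then \eqref{eq:HS} gives $\norm{F_\kappa(q)}_\HS\lesssim\epsilon R^{-s-1/2}=\epsilon t$. By \eqref{eq:Born}, the same bound holds for $\cF_\kappa(q)-\cF_\kappa(0)=F_\kappa^{q,0}(q)$. For small $\epsilon$ both norms are at most $t$, which completes the proof.
\end{proof}

\end{document}
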